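# Range Searching with Convex Polytopes: How to Pay Less per Facet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study range searching when the query is a convex polytope whose number of facets $k$ is not constant. For $n$ weighted points in a constant dimension $d$, we prove the following.

- In the plane, one data structure of size $O(n)$ answers every convex $k$-gon query in $O(\sqrt{kn})$ time, for all $k\le n$. The previous bounds, due to Chazelle and Welzl (1989), were $O(n\log n)$ space and $O(\sqrt{kn}\log n)$ time.
- In any dimension, for any given $k\le n^{1/\lfloor d/2\rfloor}$, $O(n)$ space suffices for $\widetilde O(n^{1-1/d}k^{\lfloor d/2\rfloor/d})$ expected query time. The standard bound is $O(kn^{1-1/d})$. In 3D, the dependence on $k$ thus drops from $k$ to $k^{1/3}$.
- When $k$ is at most a small power of $n$, this bound holds in the worst case and without logarithmic factors.

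A matching lower bound holds for every structure that keeps the points in a single order, and in particular for every partition tree.

## 1 Introduction

**Polytope range searching.** We are given a set $S$ of $n$ points in $\mathbb R^d$, with weights from a commutative semigroup. We want to store $S$ so that the total weight inside a query region can be found quickly. The problem goes back to Willard's work on polygon retrieval [Wil82]. For simplices, partition trees achieve $O(n)$ space and $O(n^{1-1/d})$ query time [Mat93a, Cha12].

A query that imposes $k$ linear constraints is a convex polytope with up to $k$ facets. One can triangulate it, or send its $k$ hyperplanes down a partition tree together. The second method takes $O(kn^{1-1/d})$ time, which is no better than linear once $k\ge n^{1/d}$. Neither method exploits the fact that the facets bound a common convex set.

**Convex polygons.** In the plane, Paterson and Yao [PY86] obtained $O(k\log n)$ search time for reporting with quadratic space. Chazelle and Welzl [CW89] showed that convexity helps when space is near-linear. They count the points in a convex $k$-gon in $O(\sqrt{kn}\log n)$ time with $O(n\log n)$ space, or with $O(n)$ space if $k$ is fixed in advance. Their bounds for triangles and tetrahedra were later improved, but we know of no improvement for $k$-gons.

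> *Can one linear-space structure answer every convex $k$-gon query in $O(\sqrt{kn})$ time?*

We show that it can.

**Higher dimensions.** For $d\ge3$, we know of no near-linear-space structure that improves on the factor $k$.

> *What is the right dependence on the number of facets in dimension $d$?*

An arrangement of $m$ polytopes with $k$ facets each has complexity $O(m^dk^{\lfloor d/2\rfloor})$. This bound is due to Aronov, Bern, and Eppstein; see [ABC+25]. Combined with the spanning trees of [CW89], it suggests the factor $k^{\lfloor d/2\rfloor/d}$. A spanning tree with few crossed edges does not, however, tell a query which edges are crossed. We give data structures that attain this factor, and we prove that no partition tree does better.

Table 1 lists the bounds. We write $q=\lfloor d/2\rfloor$, and $\widetilde O$ suppresses powers of $\log n$. For reporting, add the output size.

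| Query | Space | Query time | Ref. |
|---|---|---|---|
| convex $k$-gon, all $k$ at once | $n\log n$ | $\sqrt{kn}\log n$ | [CW89] |
| | $n$ | $\sqrt{kn}$ | Theorem 2.9 |
| $k$ halfspaces in $\mathbb R^d$ | $n$ | $kn^{1-1/d}$ | [Mat93a, Cha12] |
| $k\le n^{1/q}$ given | $n$ | $\widetilde O(n^{1-1/d}k^{q/d})$ expected | Theorem 3.4 |
| $k\le n^{c_d}$ given | $n$ | $n^{1-1/d}k^{q/d}$ | Theorem 3.7 |
| lower bound, single-order structures | | $\Omega(n^{1-1/d}k^{q/d})$ | Theorem A.1 |

*Table 1: New and previous bounds. Here $c_d>0$ depends only on $d$.*

The results have two limitations. First, Theorems 2.9, 3.4, and 3.7 use a minimax argument, and we claim no bound on their preprocessing time. Observation 2.6 gives a planar variant with near-linear preprocessing. Second, the lower bound does not cover structures that store the points in several orders, and we leave open whether these can do better.

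**Techniques.** All three constructions first handle a known distribution of queries. The minimax theorem then removes the distribution. It takes the place of the usual iterative reweighting.

- In the plane (Section 2), we grow a tree level by level, as Chan [Cha12] does for hyperplanes. One tree can serve all $k$ because a convex $k$-gon and a convex $k'$-gon cross at most $2\sqrt{kk'}$ times.
- For general $d$ and $k$ (Sections 3.2 and 3.3), we triangulate an arrangement of polytopes with nearly as few simplices as its worst-case complexity. The triangulation refines an overlay of random binary space partitions [PY90]. A query walks through it, as in pedestrian ray shooting [HS95], so no hierarchy is needed.
- For small $k$ (Section 3.4), we confine every factor polynomial in $k$ to terms of strictly lower order. Chan and Zheng [CZ23] absorb logarithmic factors in multi-level structures in this way. Here the lower-order terms come from the boundaries of the facets, and the zone theorem controls them.

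## 2 Convex Polygon Range Searching

### 2.1 Preliminaries

The tools in this subsection apply in every constant dimension $d\ge2$. We use the real RAM, and assume that $S$ lies in the interior of a fixed simplex $B$.

A *$k$-polytope* is a set $P=\{h_1\le0,\dots,h_k\le0\}$, given by affine functions $h_i$. We write $P^\circ$ for the set where all $h_i<0$. A *simplex* is the convex hull of $d+1$ points of $B$, and may be degenerate. Simplices therefore form a compact space.

**Definition 2.1.** Suppose that a simplex $\sigma$ meets $P^\circ$. Then $P$ *splits* $\sigma$ if $\sigma\not\subseteq P$. The constraint $h_i$ is *active* in $\sigma$ if $\sigma$ has a point where $h_i>0$ and all other $h_j<0$. If $\sigma$ misses $P^\circ$, it is not split and no constraint is active. Let $a(\sigma,P)$ be the number of active constraints.

Both notions are *open*: they survive small perturbations of $\sigma$ and $P$. A constraint active in $\sigma$ is also active in every simplex containing $\sigma$.

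Both notions are determined by the signs of the minors of the $k\times(d+1)$ matrix of values of the $h_i$ at the vertices of $\sigma$. Warren's bound [War68] then gives two facts:

- **(V1)** For any $m$ given $k$-polytopes, the subsets that split a simplex number $(mk)^{O(1)}$ over all simplices.
- **(V2)** The sets $\{\sigma: h_i\text{ is active in }\sigma\}$, over all $k$-polytopes and all $i$, have VC-dimension $O(k\log 2k)$.

**Observation 2.2.** *Fix $\sigma$, and replace each $h_i$ by $h_i-\varepsilon^i$ for a sufficiently small $\varepsilon>0$. Then $\sigma\cap P$ is either empty or equal to the intersection of $\sigma$ with the active constraints.*

*Proof.* After the shift, $\sigma$ meets $P^\circ$ if it meets $P$. Also, no hyperplane contains the affine hull of $\sigma$, and no two have the same nonempty intersection with it. Join any $x\in\sigma\setminus P$ to a generic point of $\sigma\cap P^\circ$. This segment crosses $\partial P$ on exactly one hyperplane. That constraint is active, and $x$ violates it. ∎

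The shift does not change $S\cap P$. Our queries simulate it symbolically whenever they compute active constraints.

We need two known results.

**Lemma 2.3 (Cuttings [Chz93, BS95]).**

(a) *Suppose $M$ hyperplanes have $X$ vertices in the interior of a full-dimensional simplex $\Delta$. For any $j\ge1$, we can subdivide $\Delta$ into $O(1+X/j^d+(M/j)^{d-1})$ simplices, the interior of each meeting at most $j$ hyperplanes.*

(b) *Suppose segments in a triangle $\Delta$ have total weight $w$. Let $X$ be the sum of the products of the weights over pairs that cross transversally in the interior of $\Delta$. For any $r\ge1$, we can subdivide $\Delta$ into $O(r+Xr^2/w^2)$ triangles, the interior of each meeting weight at most $w/r$.*

**Lemma 2.4 (Partition trees [Cha12]).** *Any $s$ points have a constant-degree partition tree of size $O(s)$ in which every hyperplane crosses $O(s^{1-1/d})$ cells. It can be built in $O(s\log s)$ expected time.*

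Such a tree answers a query with $a$ constraints in $O(1+as^{1-1/d})$ time: each cell passes to its children only the hyperplanes that cross it.

Finally, we use the minimax theorem in the following form.

**Lemma 2.5.** *Let $\mathcal X$ be a compact metric space and $\mathcal Q$ a set. For each $P\in\mathcal Q$, let $c(\cdot,P)$ be a lower semicontinuous function on $\mathcal X$ with finitely many values. Suppose that for every finitely supported distribution $\mu$ on $\mathcal Q$, some $x$ has $\mathbb E_{P\sim\mu}\,c(x,P)\le0$. Then some distribution $\nu$ on $\mathcal X$ has $\mathbb E_{x\sim\nu}\,c(x,P)\le0$ for all $P\in\mathcal Q$.*

*Proof.* A finite subset of $\mathcal Q$ yields only finitely many cost vectors, so von Neumann's theorem gives a $\nu$ that works for that subset. For each $P$, the distributions that work for $P$ form a closed subset of the weakly compact space of probability measures on $\mathcal X$. These closed sets have the finite intersection property. ∎

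### 2.2 Polygons with a known number of edges

For the rest of this section, $d=2$ and the query is a convex polygon given by its edges in cyclic order. When $k$ is known, a simple argument suffices. It may be folklore.

**Observation 2.6.** *For a given $k\le n$, convex polygons with at most $k$ edges can be handled in $O(\sqrt{kn})$ time, with $O(n)$ space and $O(n\log n)$ expected preprocessing time.*

*Proof.* Form $k$ vertical slabs with $O(n/k)$ points each, and apply Lemma 2.4 in each slab. A vertical line crosses the boundary of the polygon at most twice. So there are $O(k)$ incidences between edges and slabs, and we find them by merging. Each incidence costs $O(\sqrt{n/k})$. ∎

Building this structure for every power of two handles all $k$ with $O(n\log n)$ space.

### 2.3 Reducing space from $O(n\log n)$ to $O(n)$

We now build one tree for all $k$. An edge is active in a triangle $\sigma$ exactly when it *cuts* $\sigma$, meaning that its relative interior meets $\sigma$ and $\sigma$ has points strictly on both sides of its line. This condition depends on the edge alone.

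**Observation 2.7.** *If $v$ vertices of $P$ lie in the interior of $\sigma$, then $a(\sigma,P)\le v+3$. The active edges form at most three intervals of the cyclic order.*

*Proof.* A degenerate $\sigma$ has at most two active edges. Otherwise, go around $\sigma\cap P$ counterclockwise. Each active edge ends at an interior vertex, where the next edge is also active, or ends on a side of $\sigma$. By convexity, at most one ends on each side. ∎

Let $b$ be a large constant, and pad $S$ so that $n=b^L$. For a tree of triangles, let $a_i(P)$ be the sum of $a(\sigma,P)$ over level $i$.

**Lemma 2.8.** *There is a tree of triangles with root $B$ and levels $0,\dots,L$ such that:*

1. *Level $i$ has at most $b^i$ triangles, with disjoint interiors. Each contains at most $2n/b^i$ points assigned to it.*
2. *A triangle has at most $3b/2$ children. They lie inside it and partition its assigned points.*
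3. *Every convex $k$-gon $P$ with $k\le b^i$ has $a_i(P)=O(\sqrt{kb^i})$.*

*Proof.* Suppose level $i$ has been built. Observation 2.7 gives
$$a_j(P)\le k+3b^j\qquad\text{for all }j\le i.\tag{1}$$

Put $s=2n/b^{i+1}$. Consider a level-$i$ triangle $\Delta$ with $n_\Delta$ points. A *refinement* of $\Delta$ consists of at most $b/2+n_\Delta/s\le 3b/2$ interior-disjoint triangles in $\Delta$, with an assignment of the points of $\Delta$ to triangles containing them, at most $s$ to each. Any choice of refinements preserves properties 1 and 2. The refinements of $\Delta$ form a compact space.

*Step 1: a distribution of polygons.* Let $\mu$ be a finitely supported distribution on convex polygons, where the number of edges $k$ may vary. Give each edge the probability of its polygon as weight. Let $w_\Delta$ and $X_\Delta$ be the quantities in Lemma 2.3(b) for the edges that cut $\Delta$. Then $\sum_\Delta w_\Delta=\mathbb E\,a_i(P)$.

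A convex $k$-gon and a convex $k'$-gon cross transversally at most $2\min(k,k')\le2\sqrt{kk'}$ times. Hence
$$\sum_\Delta X_\Delta\le2\big(\mathbb E\sqrt k\big)^2.$$

In $\Delta$, apply Lemma 2.3(b) with $r=c\min\{b,\,w_\Delta\sqrt{b/X_\Delta}\}$. For a small absolute constant $c$, this produces at most $b/2$ triangles. Since $X_\Delta\le w_\Delta^2$, we have $r\ge1$ for large $b$. If $\Delta$ is a segment, we cut it at weighted quantiles instead. Then subdivide each triangle by rays from one vertex, so that each piece receives at most $s$ points.

The result is a refinement. The weights cutting its triangles sum to at most
$$(3b/2)\,w_\Delta/r=O\big(w_\Delta+\sqrt{bX_\Delta}\big).$$
By Cauchy–Schwarz, for a constant $C$ independent of $b$,
$$\mathbb E\,a_{i+1}(P)\le C\,\mathbb E\big[a_i(P)+\sqrt{kb^{i+1}}\big].$$

*Step 2: random refinements.* By Lemma 2.5, there is a random choice of refinements under which every polygon $P$ satisfies
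$$\mathbb E\,a_{i+1}(P)\le C\big(a_i(P)+\sqrt{kb^{i+1}}\big).$$
The left side depends only on the marginal distribution at each $\Delta$.

Whether a segment cuts a triangle is a semialgebraic condition of constant complexity. By the $\varepsilon$-approximation theorem [VC71], we can replace each marginal by the uniform distribution on a list of $O_b(1)$ refinements, while changing the expected number of children cut by any segment by at most 1. Only edges that cut $\Delta$ can cut its children, so the bound above grows by at most $a_i(P)$. Now choose a refinement from each list independently.

*Step 3: all polygons at once.* Fix a $k$-gon $P$ with $k\le b^i$. Let $Y_\Delta$ be the sum of $a(\sigma,P)$ over the children of $\Delta$, and put $Z_\Delta=\min(Y_\Delta,5b)$. Observation 2.7 gives $a_{i+1}(P)\le k+\sum_\Delta Z_\Delta$. By the Chernoff bound, with probability at least $1-e^{-\lambda}$,
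$$\sum_\Delta Z_\Delta\le2(C+1)a_i(P)+2C\sqrt{kb^{i+1}}+5b\lambda.\tag{2}$$

We count the distinct events (2). Let $j=\lfloor\log_bk\rfloor$. Level $j$ has at most $k$ triangles. By (1), there are at most $4k$ pairs $(e,\tau)$ in which an edge $e$ cuts a level-$j$ triangle $\tau$. For each pair, record $\tau$, the level-$i$ descendants of $\tau$ that $e$ cuts, and the triangles in their lists that $e$ cuts. These records determine $a_i(P)$ and every $Z_\Delta$, for all outcomes.

The multiset of triangles $\tau$ can be chosen in $2^{O(k)}$ ways. Below each $\tau$ there are $N=O_b((3b/2)^{i-j})$ relevant triangles, and a segment cuts one of $N^{O(1)}$ subsets of them. So there are at most $\exp(Kk(i-j+1))$ events, where $K$ depends only on $b$.

Take $\lambda=Kk(i-j+1)+k$. The total failure probability is at most $\sum_{k\ge3}e^{-k}<1$, so we can fix an outcome in which (2) holds for all these polygons. Since $k(i-j+1)=O_b(\sqrt{kb^i})$, we obtain
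$$a_{i+1}(P)\le2(C+1)\,a_i(P)+O_b(\sqrt{kb^i})\qquad\text{whenever }k\le b^i.$$
Choose $b$ with $\sqrt b\ge4(C+1)$. Property 3 follows by induction, starting from (1) at the first level with $b^i\ge k$. ∎

**Theorem 2.9.** *There is a data structure of size $O(n)$ that answers any convex $k$-gon query in $O(\sqrt{kn})$ time, for every $k\le n$.*

*Proof.* Store the tree of Lemma 2.8, with the total weight of each node. A query descends from the root and represents $\sigma\cap P$ by its at most three intervals of active edges. Binary search in this convex polygon [CD87] finds the corresponding data for a child in $O(\log(2+a(\sigma,P)))$ time.

A node with no active edge is inside $P$ or disjoint from it, by Observation 2.2, so we stop there. At a leaf, we test its at most two points against the active edges.

By (1) and concavity, a level with $b^i\le k$ costs $O(b^i\log(2+4k/b^i))$. These costs sum to $O(k)$. Each deeper level costs $O(a_i(P))=O(\sqrt{kb^i})$, and these costs sum to $O(\sqrt{kn})$. ∎

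## 3 Convex Polytope Range Searching

### 3.1 Preliminaries

We use two more known data structures.

- **Polytope queries [MS93, Mat93b, Cha96].** A $k$-polytope can be preprocessed in $\widetilde O(k^q)$ expected time so that membership tests, and linear programs with $O(1)$ extra constraints, take $\widetilde O(1)$ expected time. We apply this to the query polytope, in temporary storage.
- **Simplex stabbing [Mat93a, Cha12].** Multi-level partition trees store $t$ simplices in $\widetilde O(t)$ space and find one containing a query point in $\widetilde O(t^{1-1/d})$ time.

Limits of triangulations may be degenerate, so we work with a slightly larger class.

**Definition 3.1.** A *mesh* is a graph of maximum degree at most $d+1$ whose nodes are simplices covering $B$. Adjacent simplices must intersect, and the simplices containing any given point must induce a connected subgraph.

A triangulation of $B$, with adjacency across facets, is a mesh.

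In a mesh, the simplices meeting any connected set $Z\subseteq B$ induce a connected subgraph. Otherwise they form two nonempty classes with no edge between them. The unions of these classes are closed and cover $Z$, so they share a point, contradicting the definition.

The meshes with at most $t$ nodes form a compact space. Only the last condition needs checking. Given $x$, take a small convex neighborhood of $x$ in $B$. Far along a convergent sequence of meshes, the simplices meeting this neighborhood are exactly those whose limits contain $x$, and they induce a connected subgraph.

### 3.2 Triangulating an arrangement of polytopes

Near-linear triangulations of the region between two convex polyhedra in 3D were given in [Ber93, CSh95]. We need any number of polytopes, in any dimension.

**Lemma 3.2.** *For any $m$ given $k$-polytopes, there is a mesh with $O(m^dk^q\log^d2k)$ simplices, none of which is split by any of them.*

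*Proof.* By compactness and openness, we may assume that all hyperplanes, including those of $B$, are in general position. Order the constraints of each polytope randomly and independently.

Give each $x\in B$ a *label*. For each polytope, the label lists the signs of its constraints at $x$, in order, up to and including the first positive sign. It also lists the signs for the facets of $B$.

The points with a given label form a relatively open convex polytope, which we call a *class*. Its closure is obtained by making the strict inequalities weak. The label of any point in this closure includes the signs of all the functions involved, so the closure is a union of classes.

We can therefore triangulate $B$ barycentrically: in order of increasing dimension, cone the boundary of each class from one of its points. No simplex is split, because the closure of a class lies either in a given polytope or in a halfspace $h\ge0$ of one of its constraints.

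Each $d$-simplex corresponds to a chain of classes that starts at a $0$-dimensional class. Such a point lies in the closure of at most $3^d$ classes. So it suffices to count the $0$-dimensional classes.

Let $v\in B$ be a vertex of the arrangement of all the hyperplanes. Let $I$ be the set of polytopes that contribute a hyperplane through $v$, so $|I|\le d$. Suppose polytope $i\in I$ contributes $s_i$ hyperplanes and has $c_i$ constraints violated by $v$. Then $\{v\}$ is a class exactly when, for each $i\in I$, these $s_i$ constraints precede the $c_i$ violated ones. The probability of this is
$$\prod_{i\in I}\binom{c_i+s_i}{s_i}^{-1}=O\Big(\prod_{i\in I}(c_i+1)^{-s_i}\Big).$$

Group the vertices by $I$, the numbers $s_i$, and the powers of two $L_i$ with $L_i\le c_i+1<2L_i$. There are $O(m^d\log^d2k)$ groups.

We bound each group by the Clarkson–Shor method [CS89]. Sample each constraint of polytope $i\in I$ with probability $1/(2L_i)$, and intersect $B$ with the sampled halfspaces. This polytope has $O(k)$ facets, hence $O(k^q)$ vertices by the upper bound theorem. Each member of the group is one of its vertices with probability $\Omega(\prod_i L_i^{-s_i})$. So the group has $O(k^q\prod_i L_i^{s_i})$ members, and in expectation $O(k^q)$ of them are classes. ∎

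**Corollary 3.3.** *Let $\mu$ be a finitely supported distribution on $k$-polytopes, and let $r\ge2$. There is a mesh with $O(r^dk^q\log^{2d}(rk))$ simplices, each split with $\mu$-probability at most $1/r$.*

*Proof.* By (V1) and the $\varepsilon$-net theorem [HW87], there is a set of $O(r\log(rk))$ polytopes that splits every simplex having splitting probability above $1/r$. Apply Lemma 3.2 to this set. ∎

### 3.3 Polytopes with any number of facets

**Theorem 3.4.** *For any given $k\le n^{1/q}$, there is a randomized data structure of size $O(n)$ for $k$-polytope queries. It is always correct, and it answers each fixed query in $\widetilde O(n^{1-1/d}k^{q/d})$ expected time.*

*Proof.* Fix a simplex containing $S$ and lying in the interior of $B$, and add its $d+1$ constraints to each query. We may thus assume that $P$ lies in the interior of $B$. We may also assume that $P$ is nonempty.

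Put $r=(n/(k^q\log^cn))^{1/d}$ for a large constant $c$. If $r<2$, we test every point for membership, in $\widetilde O(n)$ total time, which is within the bound. Otherwise, let $t$ be the size bound in Corollary 3.3. For large $c$, a stabbing structure for $t$ simplices takes $O(n)$ space.

*The structure.* Consider a mesh with at most $t$ nodes, together with an assignment of each point of $S$ to a simplex containing it. Let $n_\sigma$ be the number of points assigned to $\sigma$. Define the *cost* of $P$ as the sum of $1+n_\sigma$ over the simplices that $P$ splits. By Corollary 3.3 and Lemma 2.5, there is a distribution on such meshes under which every query has expected cost at most $(t+n)/r$.

Draw a mesh from this distribution and build the stabbing structure. Take an Euler tour of a spanning tree of the mesh. Each simplex occurs $O(1)$ times in the tour, and consecutive simplices intersect. Place the points of each simplex at its first occurrence, and store the tour in a balanced tree with subtree weights.

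*Finding the crossed simplices.* Call $\sigma$ *crossed* if it meets $P$ but is not contained in $P$. Let $P_\varepsilon=\{\max_ih_i\le\varepsilon\}$. For a fixed mesh and all small $\varepsilon>0$, the following are equivalent:

- $\sigma$ is crossed;
- $P_\varepsilon$ splits $\sigma$;
- $\sigma$ meets $\partial P_\varepsilon$.

Since $\partial P_\varepsilon$ is connected, the crossed simplices induce a connected subgraph. By Fatou's lemma, the expected sum of $1+n_\sigma$ over them is at most $(t+n)/r$.

Preprocess $P$ as in Section 3.1. We can then decide whether a simplex is crossed with $d+1$ membership tests and one linear program. Find a lowest point of $P$, move it down infinitesimally, and locate it with the stabbing structure. The simplex found is crossed. A graph search from it finds all the others.

*Summing the weights.* Test the points of the crossed simplices individually. Deleting these simplices breaks the tour into intervals, whose number is $O(1)$ per crossed simplex. Within an interval, no simplex is crossed and consecutive simplices intersect. So the simplices of an interval are either all inside $P$ or all disjoint from it. One membership test decides which, and the balanced tree supplies the weight.

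The expected time is $\widetilde O(k^q+t^{1-1/d}+n/r)$. Since $k^q\le n$, this is $\widetilde O(n^{1-1/d}k^{q/d})$. ∎

**Remark.** With $O(n\log^2n)$ space, we can keep $O(\log n)$ independent copies for each power of two $k$ and interleave their executions. Then $k$ need not be known in advance, and the bound holds with high probability for each query.

### 3.4 Removing the logarithmic factors for small $k$

We now assume $d\ge3$, since Theorem 2.9 covers the plane. The plan is to use a top-level partition of size $k^{O(1)}$, with ordinary partition trees below it. This calls for a cutting with no logarithmic loss that counts active constraints. Set
$$r=(2k)^{2d}.$$

**Lemma 3.5.** *For any finitely supported distribution $\mu$ on $k$-polytopes, $B$ can be covered by $O(r^dk^q)$ simplices $\sigma$, each with $\mathbb E_{P\sim\mu}\,a(\sigma,P)\le1/r$.*

*Proof.* Approximate $\mu$ by the uniform distribution on $N$ slightly perturbed copies of its polytopes, with $N$ large and all $M=Nk$ hyperplanes in general position. The size of our cover will not depend on $N$. By compactness and openness, it suffices to treat this case.

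For a hyperplane $h$, let $F(h)$ be its intersection with its own polytope. If $h$ is active in a full-dimensional simplex, then $F(h)$ meets the interior of that simplex.

Put $\rho=k^{d+1}$. By Lemma 2.3(a), subdivide $B$ into $O(\rho^d)$ simplices $\Delta$, the interior of each meeting at most $M/\rho$ hyperplanes. Let $H_\Delta$ consist of the hyperplanes $h$ for which $F(h)$ meets the interior of $\Delta$. Let $X_\Delta$ count the vertices formed by $H_\Delta$ in the interior of $\Delta$. We claim that
$$\sum_\Delta X_\Delta=O(N^dk^q).\tag{3}$$

Call such a vertex $v$ *genuine* if $v\in F(h)$ for each of its $d$ hyperplanes. A genuine vertex is a vertex of the intersection of at most $d$ of the polytopes. By the upper bound theorem, there are $O(N^dk^q)$ of them.

Otherwise, $v\notin F(h)$ for one of its hyperplanes $h$. Join $v$ to a point of $F(h)$ in the interior of $\Delta$. This segment lies in $h$ and meets another hyperplane $g$ of the same polytope. It crosses at most $M/\rho$ hyperplanes. So, in the $(d-1)$-dimensional arrangement induced on $h$, the vertex $v$ is within $M/\rho$ crossings of $g\cap h$.

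For a fixed pair $(h,g)$, the number of vertices within $j\ge2$ crossings of $g\cap h$ is $O(jM^{d-2})$. Indeed, sample the hyperplanes with probability $1/j$. Each such vertex appears in the zone of $g\cap h$ with probability $\Omega(j^{-(d-1)})$, and this zone has expected complexity $O((M/j)^{d-2})$ for large $M/j$ [ESS93]. When $M/j=O(1)$, the bound is trivial.

There are at most $Mk$ pairs $(h,g)$. So the number of vertices that are not genuine is $O(M^dk/\rho)=O(N^d)$. This proves (3).

Now apply Lemma 2.3(a) to each $H_\Delta$ inside $\Delta$, with $j=N/r$. Each resulting simplex has at most $N/r$ active constraints over all $N$ polytopes, as required. By (3), the number of simplices is
$$O\big(\rho^d+r^dk^q+\rho^d(rk/\rho)^{d-1}\big)=O(r^dk^q),$$
since $\rho k^{d-1}=k^{2d}\le r$. ∎

Let $t=\Theta(r^dk^q)$ be an integer upper bound on the size of this cover.

**Lemma 3.6.** *For any $n\ge t$ points, there are simplices $\sigma_1,\dots,\sigma_{2t}$ and disjoint subsets $G_j\subseteq\sigma_j$ of the points such that:*

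1. *Each $G_j$ has at most $2n/t$ points, and together they contain at least half of the points.*
2. *Every $k$-polytope $P$ has $\sum_ja(\sigma_j,P)=O(t/r)$.*

*Proof.* Consider lists of $2t$ pairs $(\sigma,G)$ in which $G\subseteq\sigma$, $|G|\le\lceil n/t\rceil$, and the sets $G$ partition the points. Empty sets are allowed. Any cover from Lemma 3.5 becomes such a list after duplicating simplices. By Lemma 2.5, there is a random list for which every $P$ has $\mathbb E\sum a(\sigma,P)\le2t/r$.

Draw $2t$ pairs independently, each as a uniformly random entry of a fresh random list. A given point is missed with probability at most $1/e$. So at least half of the points are covered with probability at least $1-2/e>1/4$.

By (V2) and uniform convergence [VC71], the following holds with probability at least $9/10$. For every $P$ and every $i$, the number of drawn simplices in which $h_i$ is active exceeds its expectation by $O(\sqrt{kt}\log t)$ at most. In that case,
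$$\sum_ja(\sigma_j,P)\le2t/r+O\big(k^{3/2}\sqrt t\log t\big)=O(t/r).$$
The last step uses $\sqrt t/r=\Omega(\sqrt r)=\Omega(k^3)$, which holds because $d\ge3$.

Choose an outcome in which both events occur, and remove repeated points. ∎

**Theorem 3.7.** *There is a constant $c_d>0$ such that, for any given $k\le n^{c_d}$, a data structure of size $O(n)$ answers every $k$-polytope query in $O(n^{1-1/d}k^{q/d})$ worst-case time.*

*Proof.* Apply Lemma 3.6 repeatedly to the uncovered points, with the same $t$, until fewer than $t$ remain. There are $O(\log n)$ rounds. Store each group $G_j$ in a partition tree from Lemma 2.4. The space is $O(n+t\log n)$.

A query examines every $\sigma_j$. In $k^{O(1)}$ time, it decides whether $\sigma_j$ meets $P$ and finds the active constraints. By Observation 2.2, it suffices to search the tree of $G_j$ with these constraints. The leftover points are tested directly.

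The total time is
$$O\Big(tk^{O(1)}\log n+\sum_{i\ge0}\frac tr\Big(\frac n{2^it}\Big)^{1-1/d}\Big)=O\big(tk^{O(1)}\log n+n^{1-1/d}\,t^{1/d}/r\big).$$
We have $t^{1/d}/r=O(k^{q/d})$ and $t=(2k)^{O(1)}$. For small enough $c_d$, the space is therefore $O(n)$ and the first term of the query time is absorbed. ∎

## Appendix A: A Matching Lower Bound

A *single-order structure* arranges the points in one linear order, which may be random. It answers a query by combining the weights of intervals of that order, where a single point counts as an interval. Partition trees with cells of any shape are of this kind, as are spanning-path structures and those of Theorems 2.9, 3.4, and 3.7. Such a structure spends at least one step on each maximal run of points inside the query.

**Theorem A.1.** *Let $d\le k\le n^{1/q}$. There are $n$ points in $\mathbb R^d$ and a distribution on $k$-polytopes such that, for every order of the points, the expected number of runs is $\Omega(n^{1-1/d}k^{q/d})$.*

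*Proof.* Put $\kappa=\lfloor(k-1)/q\rfloor$ and $g=\lfloor(n/\kappa^q)^{1/d}\rfloor$.

We start in the plane. For $i=1,\dots,\kappa$, let block $i$ consist of the points
$$(i+u,\ i^2+2iu+w),\qquad u,w\in\Big\{\tfrac1{100g},\tfrac2{100g},\dots,\tfrac g{100g}\Big\}.$$
The random polygon is the intersection of the halfplanes
$$y\ge2ix-i^2+\alpha_i(x-i)+\gamma_i\qquad(i=1,\dots,\kappa),$$
where all $\alpha_i$ and $\gamma_i$ are independent and uniform in $[-\frac1{10},\frac1{10}]$.

At a point of block $j$, we have $y-2ix+i^2=(j-i)^2+2(j-i)u+w$. So halfplane $i$ contains every block $j\ne i$. It contains a point of block $i$ exactly when $\gamma_i\le w-\alpha_iu$, which has probability between $0.49$ and $0.56$.

Points in different blocks are thus separated with constant probability. Two distinct points of block $i$ are separated with probability
$$5\,\mathbb E\,\big|(w-w')-\alpha_i(u-u')\big|=\Omega(1/g).$$

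Take the product of $q$ independent copies of this construction. If $d$ is odd, add a coordinate $z\in\{1,\dots,g\}$ and a constraint $z\le\gamma$, with $\gamma$ uniform in $\{1,\dots,2g\}$. This gives $\kappa^qg^d=\Theta(n)$ points and at most $k$ constraints.

Two distinct points differ in some factor, and that factor separates them with probability $\Omega(1/g)$. The point it accepts is accepted by all other factors with constant probability. So every consecutive pair in any order is separated with probability $\Omega(1/g)$, and the expected number of runs is
$$\Omega(n/g)=\Omega(n^{1-1/d}k^{q/d}).$$
Adding points to reach exactly $n$ cannot decrease the number of runs. ∎
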